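\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{\bf\Large Two disjoint properly colored cycles in edge-colored complete graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li, Broersma and Zhang proved that if no vertex of an edge-colored $K_n$ meets more than $n-5$ edges of one color, then there are two vertex-disjoint properly colored cycles of length at most $4$. We give a short proof from first principles. It needs neither Gallai partitions nor the theorem of Grossman, H\"aggkvist and Yeo. Both are replaced by an elementary property of a vertex of maximum monochromatic degree.
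\end{abstract}

\section{Introduction}

Graphs in this note are finite and have no loops or multiple edges. Standard notation follows \cite{BM}.

A {\it colored graph\/} is a graph $G$ in which each edge $e$ carries a color $col(e)$. A cycle is {\it properly colored}, or {\it PC}, if consecutive edges always differ in color, and it is {\it short\/} if its length is $3$ or $4$. A PC triangle is also called {\it rainbow}. The {\it maximum monochromatic degree\/} $\Delta^{mon}(G)$ is the largest number of edges of one color at one vertex. Disjoint always means vertex-disjoint.

PC cycles behave in many ways like directed cycles; see \cite[Chapter 16]{BG} for an account. Grossman and H\"aggkvist \cite{GH}, for two colors, and Yeo \cite{Yeo}, in general, described the structure of colored graphs without PC cycles. Their theorem implies that a colored $K_n$ with maximum monochromatic degree at most $n-2$ has a PC cycle. Li, Broersma and Zhang proposed the following extension, which they related to the conjecture of Bermond and Thomassen \cite{BT} on disjoint directed cycles.

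\begin{conjecture}[Li, Broersma and Zhang \cite{LBZ}]\label{con}
There are $k$ disjoint short PC cycles in every colored complete graph $G$ of order $n$ with $\Delta^{mon}(G)\leq n-3k+1$.
\end{conjecture}

Their main theorem is the case $k=2$.

\begin{theorem}[Li, Broersma and Zhang \cite{LBZ}]\label{thm:main}
There are two disjoint short PC cycles in every colored complete graph $G$ of order $n$ with $\Delta^{mon}(G)\leq n-5$.
\end{theorem}

As they point out, a proper edge-coloring of $K_5$ shows that $n-5$ cannot be raised to $n-4$.

The proof in \cite{LBZ} is the only earlier one that we know of. It relies on the Grossman--H\"aggkvist--Yeo theorem, on Gallai's partition theorem for colorings without rainbow triangles \cite{Gallai}, and on auxiliary results about shortening PC cycles and about monochromatic edge-cuts. It then analyzes a Gallai partition with the fewest parts in a sequence of six claims. We prove Theorem~\ref{thm:main} without any of these tools. The case $k\geq 3$ of Conjecture~\ref{con} is not treated here.

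From \cite{LBZ} we keep the idea that in a counterexample a PC $4$-cycle has a {\it companion vertex}, and that one should look for a cycle that has none. The sets $S$ and $T$ below, and a $4$-cycle of the shape that we use, also have counterparts there. The saving comes from noticing that a companion has maximum monochromatic degree, so that its color appears at {\it every\/} vertex (Lemma~\ref{lem:max}). A single vertex that meets only two colors therefore leaves just two possible colors for companions. For a suitably chosen cycle, each of them is ruled out in a few lines.

Section~\ref{sec:lemmas} contains two lemmas, and Section~\ref{sec:proof} the proof of the theorem. No outside result is used.

\section{Terminology and Lemmas}\label{sec:lemmas}

If the edge $xy$ is red, we call $y$ a {\it red neighbor\/} of $x$, and likewise for other colors. The following notion is adapted from \cite{LBZ}. Our version does not refer to a partition and does not prescribe the colors of the edges to the cycle.

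\begin{definition}
Let $D$ be a cycle in a colored complete graph $G$. A vertex $z\notin V(D)$ is a {\it companion of $D$ with color $c$\/} if all edges at $z$ in $G-V(D)$ have color $c$.
\end{definition}

The first lemma is a colored analogue of Landau's argument that a vertex of maximum out-degree in a tournament is a king \cite{Landau}. It is a rooted form of the known fact that a colored complete graph without rainbow triangles has a monochromatic spanning tree of height at most two (Gy\'arf\'as and Simonyi \cite{GS}).

\begin{lemma}\label{lem:max}
Let $G$ be a colored complete graph without rainbow triangles, and let $v$ be a vertex with $\Delta^{mon}(G)$ red neighbors. If an edge $va$ is not red, then $v$ and $a$ have a common red neighbor.
\end{lemma}
\begin{proof}
Suppose not. For each red neighbor $w$ of $v$, the edge $aw$ is not red and the triangle $vawv$ is not rainbow, so $col(aw)=col(av)$. Counting $av$ as well, we find $\Delta^{mon}(G)+1$ edges of one color at $a$, which is impossible.
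\end{proof}

The second lemma is the case $k=1$ of Conjecture~\ref{con}, deduced in \cite{LBZ} from \cite{GH,Yeo}. It also follows from Lemma~\ref{lem:max} by the comparison of neighborhoods that is familiar from threshold graphs \cite{CH}.

\begin{lemma}\label{lem:one}
Let $G$ be a colored complete graph with at least two vertices and no short PC cycle. Then $G$ has a vertex whose edges all have the same color.
\end{lemma}
\begin{proof}
Take a vertex $v$ with $\Delta^{mon}(G)$ edges of one color, say red, and suppose that some edge $va$ is not red. By Lemma~\ref{lem:max}, $v$ and $a$ have a common red neighbor $w$. Now $a$ is a red neighbor of $w$ but not of $v$, while $v$ has at least as many red neighbors as $w$. So $v$ has a red neighbor $x\neq w$ such that $wx$ is not red. Then $vawxv$ is a short PC cycle, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

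\begin{proof}
Suppose that $G$ is a counterexample. The degree condition gives $n\geq 6$. It says that, for each vertex and each color, at least four edges at that vertex avoid that color.

Let $D$ be any short PC cycle. Since $G-V(D)$ has no short PC cycle, Lemma~\ref{lem:one} shows that $D$ has a companion. A companion $z$ with color $c$ meets $n-1-|V(D)|$ edges of color $c$ in $G-V(D)$. Hence $|V(D)|=4$, $\Delta^{mon}(G)=n-5$, and
\begin{equation}\label{eq:1}
\text{no edge from $z$ to $D$ has color $c$.}
\end{equation}
In particular, $G$ has no rainbow triangle. Applying Lemma~\ref{lem:max} to $z$, we obtain that
\begin{equation}\label{eq:2}
\text{each vertex of $D$ has an edge of color $c$ to a vertex outside $D$.}
\end{equation}

As $\Delta^{mon}(G)<n-1$, Lemma~\ref{lem:one} provides a short PC cycle $C$. Let $v$ be a companion of $C$, say with color red. Let $S$ be the set of all companions of $C$ with color red, and put $T=V(G)\setminus(V(C)\cup S)$. All edges between $S$ and $T$ are red, and by \eqref{eq:1} no edge between $S$ and $C$ is red. So, by \eqref{eq:2},
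\begin{equation}\label{eq:3}
\text{each vertex of $C$ has a red neighbor in $T$.}
\end{equation}

\begin{claim}\label{clm:T}
$|T|\geq 3$.
\end{claim}
\begin{proof}
Otherwise, by \eqref{eq:3}, some vertex of $T$ has two red neighbors on $C$. This vertex has at most three non-red edges, two to $C$ and one inside $T$, contrary to the degree condition.
\end{proof}

By Lemma~\ref{lem:one} applied to $G[T]$, some $u\in T$ is joined to the rest of $T$ in a single color. This color is not red, because $u\notin S$. Call it blue.

\begin{claim}\label{clm:u}
Every edge at $u$ is red or blue.
\end{claim}
\begin{proof}
Only the edges $ub$ with $b\in V(C)$ need checking. If $ub$ is not red, then $b$ has a red neighbor $t\in T\setminus\{u\}$ by \eqref{eq:3}. Since $ut$ is blue and $ubtu$ is not rainbow, $ub$ is blue.
\end{proof}

Choose $a\in V(C)$, taking $a$ to be a blue neighbor of $u$ if $C$ contains one. Let $w\in T$ be a red neighbor of $a$. If $w\neq u$, put $x=u$; otherwise take any $x\in T\setminus\{u\}$. The edges of the cycle
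\[
D=vawxv
\]
are, in order, non-red, red, blue and red. So $D$ is a short PC cycle through both $v$ and $u$. Let $z$ be a companion of $D$, with color $c$. By \eqref{eq:2}, the color $c$ appears at $u$, and so it is red or blue by Claim~\ref{clm:u}.

\medskip
\noindent{\bf Case 1.} $c$ is blue.

By \eqref{eq:1}, $zu$ is not blue, so $z\notin T$. By Claim~\ref{clm:T}, there is a vertex $y\in T\setminus\{w,x\}$. The edge $zy$ is blue, so $z\notin S$. Thus $z\in V(C)$, and $zv$ is not red. By \eqref{eq:1}, $zv$ is not blue either. As $vy$ is red, the triangle $zvyz$ is rainbow, a contradiction.

\medskip
\noindent{\bf Case 2.} $c$ is red.

By \eqref{eq:1}, $zv$ is not red, so $z\in V(C)\setminus\{a\}$. Hence $z$ has no red neighbor in $S$. But all edges at $z$ in $G-V(D)$ are red, so $S\subseteq V(D)$, that is, $S=\{v\}$. By \eqref{eq:1} and Claim~\ref{clm:u}, $zu$ is blue, and then $au$ is blue by the choice of $a$. A non-blue edge at $u$ can therefore lead only to $v$ or to one of the two vertices of $V(C)\setminus\{a,z\}$. So $u$ has at most three non-blue edges, contrary to the degree condition.

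\medskip
Both cases are impossible, and the theorem follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BG}
J. Bang-Jensen and G. Gutin,
{\em Digraphs: Theory, Algorithms and Applications}, 2nd edition,
Springer, London, 2009.

\bibitem{BT}
J.-C. Bermond and C. Thomassen,
Cycles in digraphs -- a survey,
{\em J. Graph Theory}, {\bf 5} (1981) 1--43.

\bibitem{BM}
J.A. Bondy and U.S.R. Murty,
{\em Graph Theory},
Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{CH}
V. Chv\'atal and P.L. Hammer,
Aggregation of inequalities in integer programming,
{\em Ann. Discrete Math.}, {\bf 1} (1977) 145--162.

\bibitem{Gallai}
T. Gallai,
Transitiv orientierbare Graphen,
{\em Acta Math. Acad. Sci. Hungar.}, {\bf 18} (1967) 25--66.

\bibitem{GH}
J.W. Grossman and R. H\"aggkvist,
Alternating cycles in edge-partitioned graphs,
{\em J. Combin. Theory Ser. B}, {\bf 34} (1983) 77--81.

\bibitem{GS}
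A. Gy\'arf\'as and G. Simonyi,
Edge colorings of complete graphs without tricolored triangles,
{\em J. Graph Theory}, {\bf 46} (2004) 211--216.

\bibitem{Landau}
H.G. Landau,
On dominance relations and the structure of animal societies: III. The condition for a score structure,
{\em Bull. Math. Biophys.}, {\bf 15} (1953) 143--148.

\bibitem{LBZ}
R. Li, H. Broersma and S. Zhang,
Vertex-disjoint properly edge-colored cycles in edge-colored complete graphs,
arXiv:1708.08641 (2017).

\bibitem{Yeo}
A. Yeo,
A note on alternating cycles in edge-coloured graphs,
{\em J. Combin. Theory Ser. B}, {\bf 69} (1997) 222--225.

\end{thebibliography}
\end{document}
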